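\documentclass[twoside,a4paper,10pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathscr{C}}
\renewcommand{\P}{\mathscr{P}}
\renewcommand{\k}{\mathbb{K}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\SLoo}{s\mathscr{L}_\infty}
\newcommand{\bara}{\mathrm{B}_\alpha}
\newcommand{\bari}{\mathrm{B}_\iota}
\newcommand{\cobara}{\Omega_\alpha}
\newcommand{\homa}{\hom^\alpha}
\newcommand{\homi}{\hom^\iota}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\Tw}{\mathrm{Tw}}
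\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\holim}{holim}

\title{Convolution algebras detect infinity-morphisms and their commutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Infinity-morphisms of coalgebras and of algebras, relative to an operadic twisting morphism $\alpha$, both act on convolution homotopy Lie algebras. Robert-Nicoud and Wierstra proved that the two actions commute up to homotopy when $\alpha$ is Koszul. We remove this hypothesis and determine, for arbitrary $\alpha$, which $\infty$-morphisms commute with all those of the other kind. They are the ones whose naturality square for the bar-cobar counit, or unit, commutes up to homotopy. Read at all finite orders, this criterion is necessary and sufficient without any assumption. For algebras it also holds without truncation, under a finiteness condition that cannot be omitted in general. We prove, in the same sense, that an $\infty$-morphism is determined up to homotopy by its action on a single convolution algebra. The proofs rest on approximate idempotents in nilpotent commutative algebras.
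\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An operadic twisting morphism $\alpha:\C\to\P$ turns the linear maps from a $\C$-coalgebra $C$ to a $\P$-algebra $A$ into a shifted homotopy Lie algebra, or $\SLoo$-algebra. This is the convolution algebra $\homa(C,A)$ of \cite{wie16,rn18}. Robert-Nicoud and Wierstra \cite{rnw17} showed that $\infty_\alpha$-morphisms $\Phi:C'\rightsquigarrow C$ and $\Psi:A\rightsquigarrow A'$ both act on convolution algebras, and that the composites
\begin{equation}\label{eq:composites}
\homa(\Phi,1)\homa(1,\Psi)\qquad\text{and}\qquad\homa(1,\Psi)\homa(\Phi,1)
\end{equation}
can differ. See \cite{lam22} for a parallel phenomenon with tensor products. In \cite[Thm.~3.6]{rnw18} they proved that these composites are homotopic if $\alpha$ is Koszul. When they are homotopic, we say that $\Phi$ and $\Psi$ \emph{commute}. The same article gives a non-commuting pair for $\alpha=0$, and leaves open whether the hypothesis can be weakened \cite[Rem.~3.7]{rnw18}.

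\medskip

Our first main result, Theorem~\ref{thm:main}, holds for every $\alpha$ and replaces Koszulness by an exact condition on a single morphism. Call $\Psi$ \emph{weakly strict} if it is compatible, up to homotopy, with the counits $\cobara\bara A\to A$ and $\cobara\bara A'\to A'$. A weakly strict $\Psi$ commutes with every $\Phi$. Conversely, if $\Psi$ commutes with every $\Phi$, then it is weakly strict up to every finite arity, and weakly strict outright under a finiteness condition. The statements up to finite arity have duals for $\Phi$. It follows, with no finiteness condition, that all $\infty_\alpha$-morphisms out of a given algebra $A$ commute with every $\Phi$ exactly when the counit of $A$ is a quasi-isomorphism. As a by-product we answer the question above. The Koszul hypothesis is necessary for reduced operads, while in the presence of unary operations the exact condition is different and allows non-Koszul examples.

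\medskip

Our second main result, Theorem~\ref{thm:faithful}, sharpens \cite[Thm.~3.1]{rnw18}. That theorem maps the deformation complex of $\Psi$ to the deformation complex of $\homa(1,\Psi)$ by a strict morphism of $\SLoo$-algebras. We show that, for one coalgebra $C$ depending only on $A$, this morphism reflects homotopies at all finite orders. Under the same finiteness condition it is injective on homotopy classes and on twisted homology.

\medskip

The difficulty lies in the converse implications. A homotopy between $\infty$-morphisms of $\SLoo$-algebras is a formal power series around the zero Maurer--Cartan element. It cannot be evaluated at the universal twisting morphism $\bara A\to A$, but only at Maurer--Cartan elements with coefficients in a nilpotent algebra. A non-zero idempotent in such an algebra would solve the problem, and of course there is none. We prove that nilpotent algebras contain approximate idempotents of arbitrarily high order (Proposition~\ref{prop:pseudo}), and that these are enough.

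\medskip

Several ideas come from elsewhere. The square defining weak strictness underlies the proof of \cite[Thm.~3.6]{rnw18}. For an ordinary adjunction, its role is known from the theory of thunkable and linear morphisms of F\"uhrmann \cite{fuh99} and Munch-Maccagnoni \cite{mm14}, and Proposition~\ref{prop:factor} is an instance of their observations. Our approximate idempotents are built from Gabber's non-reduced formally unramified algebra \cite{ms20}. They are functions on a truncated Ran space, a kind of object studied by Tao \cite{tao19}, and we use them as designs are used in proof complexity \cite{bus98}. Lemma~\ref{lem:rescale} is in the spirit of the injectivity theorem for gauge classes of Campos, Petersen, Robert-Nicoud and Wierstra \cite{cprw19}.

\medskip

Section~\ref{sect:background} recalls the two actions and defines weak strictness. Section~\ref{sect:results} states the main theorems and derives their consequences. The proofs of the two theorems are deferred to Section~\ref{sect:proofs}. Appendix~\ref{appendix} shows that the restrictions in the statements are needed.

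\subsection*{Notations and conventions}

We work with chain complexes over a field $\k$ of characteristic $0$ and follow \cite{lv12} for operads. Throughout, $\P$ is an operad, $\C$ is a conilpotent cooperad, both vanish in arity $0$, and $\alpha:\C\to\P$ is a twisting morphism, zero on the coaugmentation. In \cite{rnw18}, $\C$ and $\P$ are also \emph{reduced}, that is, equal to $\k\,\id$ in arity $1$. We assume this only where stated. Coalgebras are conilpotent. Algebras carry Hinich's model structure \cite{hin97}. We write $\iota:\mathrm{Com}^\vee\to\SLoo$ for the canonical twisting morphism and $\Omega_\bullet$ for the polynomial forms on simplices. Maurer--Cartan elements have degree $0$. We write $L^x$ for an $\SLoo$-algebra $L$ twisted by such an element $x$, and $\partial^x$ for its differential.

\section{Infinity-morphisms, homotopies and coefficients}\label{sect:background}

\subsection{Twisting morphisms and homotopies}

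Let $\Tw(C,A)$ be the set of Maurer--Cartan elements of $\homa(C,A)$, that is, the degree $0$ solutions of $\partial\tau+\gamma_A(\alpha\circ\tau)\Delta_C=0$. Such a $\tau$ corresponds to a morphism of coalgebras $\tau^\sharp:C\to\bara A$ and to a morphism of algebras $\tau^\flat:\cobara C\to A$ \cite[Prop.~11.3.1]{lv12}. We denote the universal elements by $p=p_A\in\Tw(\bara A,A)$ and $j=j_C\in\Tw(C,\cobara C)$. The counit and the unit are $\epsilon_A=p_A^\flat$ and $\eta_C=j_C^\sharp$.

An $\infty_\alpha$-morphism $\Psi:A\rightsquigarrow A'$ is a morphism of coalgebras $\bara A\to\bara A'$, which we identify with $p\Psi\in\Tw(\bara A,A')$. An $\infty_\alpha$-morphism $\Phi:C'\rightsquigarrow C$ is a morphism of algebras $\cobara C'\to\cobara C$, which we identify with $\Phi j\in\Tw(C',\cobara C)$. They act on $\tau\in\Tw(C,A)$ by
\[
\Psi\cdot\tau\coloneqq p\Psi\tau^\sharp\in\Tw(C,A'),\qquad\tau\cdot\Phi\coloneqq\tau^\flat\Phi j\in\Tw(C',A).
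\]

Two elements of $\Tw(C,A)$ are \emph{homotopic}, written $\simeq$, if they are the endpoints of an element of $\Tw(C,A\otimes\Omega_1)$. The coradical filtration of $C$ shows that $\cobara C$ is cofibrant. So homotopy classes are morphisms $\cobara C\to A$ in the homotopy category, and any path object for $A$ can replace $A\otimes\Omega_1$. In the reduced case this is the notion of \cite{rnw18}, by Theorem~2.4 of that article and its proof.

Two Maurer--Cartan elements of a nilpotent $\SLoo$-algebra $L$ are \emph{gauge equivalent} if they are connected in $\MC_\bullet(L)=\MC(L\otimes\Omega_\bullet)$. We use two results of Dolgushev and Rogers. First, a filtered morphism of complete filtered $\SLoo$-algebras that is a quasi-isomorphism on each step of the filtration induces a weak equivalence on $\MC_\bullet$ \cite[Thm.~1.1]{dr15}. Second, gauge equivalent elements are the endpoints $x(0),x(1)$ of a polynomial solution of
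\begin{equation}\label{eq:flow}
x'(t)=\partial^{x(t)}\lambda
\end{equation}
for some $\lambda\in L$ of degree $1$ independent of $t$ \cite[App.~B]{dr15}.

\begin{lemma}\label{lem:gauge}
Suppose that $C$ has a finite increasing filtration with $C_{\le0}=0$, or that $A$ has a finite decreasing filtration with $A_{\ge1}=A$, which is preserved by the differential and additive under the structure maps. Then $L=\homa(C,A)$ is nilpotent, and two elements of $\Tw(C,A)$ are homotopic if and only if they are gauge equivalent.
\end{lemma}

\begin{proof}
The filtration induces finite filtrations on $L$ and on $L'=\homa(C,A\otimes\Omega_1)$. The map $L\otimes\Omega_1\to L'$ sends gauges to homotopies. Conversely, integration of forms shows that $L\to L'$ is a filtered chain homotopy equivalence, so it is bijective on gauge classes. Both evaluations $L'\to L$ are left inverse to it, so they agree on gauge classes.
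\end{proof}

Let $X$ be one of the functors $\bara$ and $N\coloneqq\bara\cobara\bara$. The coalgebra $X(A)$ is a direct sum of spaces $X_k(A)=\mathscr{X}(k)\otimes_{\S_k}A^{\otimes k}$ with $k\ge1$. We call $k$ the \emph{arity} and the factors $A$ the \emph{letters}. The coproduct is additive in the arity. The differential is a sum of maps $d^{(r)}$ lowering the arity by $r\ge0$, and for $r\ge1$ the map $d^{(r)}$ applies an operation of $\P(r+1)$ to $r+1$ letters. Hence $X_{\le n}(A)$ is a subcoalgebra. Dually, let $Y$ be $\cobara$ or $M\coloneqq\cobara\bara\cobara$. The differential of $Y(C)$ is a sum of maps $d^{(r)}$ raising the arity by $r$, and $Y_{>n}(C)$ is an ideal.

\begin{definition}
Two elements of $\Tw(X(A),A')$, resp.\ $\Tw(C',Y(C))$, are \emph{homotopic up to arity $n$} if they are homotopic on $X_{\le n}(A)$, resp.\ modulo $Y_{>n}(C)$. They are \emph{formally homotopic} if this holds for all $n$.
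\end{definition}

This applies to $\infty_\alpha$-morphisms and, taking $\alpha=\iota$, to $\infty$-morphisms of $\SLoo$-algebras.

\subsection{The two actions on convolution algebras}

Let $D$ be a conilpotent cocommutative coalgebra without counit, with iterated coproducts $\Delta^k:D\to D^{\otimes k}$. It has \emph{length at most $n$} if $\Delta^{n+1}=0$. Then $D\otimes C$ is a $\C$-coalgebra, $\hom(D,A)$ is a $\P$-algebra, and there are isomorphisms of $\SLoo$-algebras
\begin{equation}\label{eq:three}
\homi(D,\homa(C,A))\cong\homa(D\otimes C,A)\cong\homa(C,\hom(D,A)).
\end{equation}
The three notions of homotopy agree, since $\homa(C,A\otimes\Omega_1)$ and $\hom(D,A\otimes\Omega_1)$ are path objects for $\homa(C,A)$ and $\hom(D,A)$.

Now $\Psi$ acts on the Maurer--Cartan elements of the middle term of \eqref{eq:three}, and $\Phi$ acts on those of the last term. We keep the notations $\Psi\cdot\tau$ and $\tau\cdot\Phi$. Both actions are natural in $D$. By the Yoneda lemma they are given by $\infty$-morphisms $\homa(1,\Psi)$ and $\homa(\Phi,1)$ with source $\g=\homa(C,A)$. Explicitly, let $\ev$ be the universal Maurer--Cartan element for $D=\bari\g$. Precomposition with $\ev^\sharp:\bari\g\otimes C\to\bara A$ and postcomposition with $\ev^\flat:\cobara C\to\hom(\bari\g,A)$ are strict morphisms
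\begin{align*}
\homa_r(1,-)&:\homa(\bara A,A')\longrightarrow\homi(\bari\g,\homa(C,A')),\\
\homa_\ell(-,1)&:\homa(C',\cobara C)\longrightarrow\homi(\bari\g,\homa(C',A)).
\end{align*}
These are the morphisms of \cite[Thm.~3.1]{rnw18}. They send $\Psi$ to $\homa(1,\Psi)$ and $\Phi$ to $\homa(\Phi,1)$.

\begin{definition}
We say that $\Phi$ and $\Psi$ \emph{commute}, \emph{commute up to arity $n$}, or \emph{commute formally} if the composites \eqref{eq:composites} are homotopic in the corresponding sense.
\end{definition}

Thus $\Phi$ and $\Psi$ commute if and only if
\begin{equation}\label{eq:assoc}
(\Psi\cdot\tau)\cdot\Phi\simeq\Psi\cdot(\tau\cdot\Phi)
\end{equation}
for all $D$ and all $\tau\in\Tw(D\otimes C,A)$. They commute up to arity $n$ if and only if this holds for all $D$ of length at most $n$.

Distributing the factors of $\Delta^kd$ over $k$ letters defines a morphism of coalgebras $D\otimes X(\hom(D,A))\to X(A)$ and a morphism of algebras $Y(C)\to\hom(D,Y(D\otimes C))$. Composition with them gives strict morphisms
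\begin{align*}
\hom(D,-)&:\homa(X(A),A')\longrightarrow\homa\big(X(\hom(D,A)),\hom(D,A')\big),\\
D\otimes-&:\homa(C',Y(C))\longrightarrow\homa(D\otimes C',Y(D\otimes C)).
\end{align*}
In the middle term of \eqref{eq:three}, $\Phi$ acts as the $\infty_\alpha$-morphism $D\otimes\Phi$. In the last term, $\Psi$ acts as $\hom(D,\Psi)$. If $D$ is dual to a finite dimensional nilpotent commutative algebra $\m$, then $\hom(D,A)=A\otimes\m$, and we write $x\otimes\m$ for $\hom(D,x)$. This map applies $x$ and multiplies the coefficients of the letters.

\subsection{Weakly strict infinity-morphisms}

To $\Psi$ and $\Phi$ we attach the elements
\begin{align*}
a_\Psi&\coloneqq\epsilon_{A'}\,\cobara(\Psi)\,p,&b_\Psi&\coloneqq p\,\Psi\,\bara(\epsilon_A)&&\text{of }\Tw(N(A),A'),\\
a_\Phi&\coloneqq\cobara(\eta_C)\,\Phi\,j,&b_\Phi&\coloneqq j\,\bara(\Phi)\,\eta_{C'}&&\text{of }\Tw(C',M(C)).
\end{align*}
The first two are the $\infty_\alpha$-morphisms $\cobara\bara A\rightsquigarrow A'$ obtained by going around the naturality square of the counit. The last two come from the unit. For a strict morphism, the two elements coincide.

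\begin{definition}
We call $\Psi$ \emph{weakly strict} if $a_\Psi\simeq b_\Psi$, and $\Phi$ \emph{weakly strict} if $a_\Phi\simeq b_\Phi$. Weak strictness \emph{up to arity $n$} and \emph{formal} weak strictness are defined with the corresponding notions of homotopy.
\end{definition}

\begin{proposition}\label{prop:factor}
For $\tau\in\Tw(C,A)$, put
\[
w\coloneqq\big(\cobara(\tau^\sharp)\Phi j\big)^\sharp:C'\to N(A),\qquad v\coloneqq\big(p\Psi\bara(\tau^\flat)\big)^\flat:M(C)\to A'.
\]
Then
\[
(\Psi\cdot\tau)\cdot\Phi=a_\Psi w=va_\Phi\qquad\text{and}\qquad\Psi\cdot(\tau\cdot\Phi)=b_\Psi w=vb_\Phi.
\]
If $C=\bara A$, $\tau=p$ and $\Phi=\epsilon_{\cobara\bara A}$, then $w$ is the identity. If $A=\cobara C$, $\tau=j$ and $\Psi=\eta_{\bara\cobara C}$, then $v$ is the identity.
\end{proposition}

\begin{proof}
We have $(\Psi\cdot\tau)^\flat=\epsilon_{A'}\cobara(\Psi\tau^\sharp)$ and $pw=\cobara(\tau^\sharp)\Phi j$, so $(\Psi\cdot\tau)\cdot\Phi=a_\Psi w$. Also $\tau\cdot\Phi=\epsilon_Apw$, so $(\tau\cdot\Phi)^\sharp=\bara(\epsilon_A)w$ and $\Psi\cdot(\tau\cdot\Phi)=b_\Psi w$. The formulas with $v$ follow dually from $(\tau\cdot\Phi)^\sharp=\bara(\tau^\flat\Phi)\eta_{C'}$ and $(\Psi\cdot\tau)^\flat=v\cobara(\eta_C)$. In the two special cases, $w=p^\sharp$ and $v=j^\flat$ are identities.
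\end{proof}

\section{Commutation and detection of infinity-morphisms}\label{sect:results}

\subsection{Statement of the main theorem}

We say that a pair of $\P$-algebras $(A,A')$ \emph{satisfies} (F) if $\C$, $\P$ and $A$ have countable dimension and $H_*(A')$ is finite dimensional in each degree.

\begin{theorem}\label{thm:main}
Let $\alpha:\C\to\P$ be any twisting morphism, and let $\Phi:C'\rightsquigarrow C$ and $\Psi:A\rightsquigarrow A'$ be $\infty_\alpha$-morphisms.
\begin{enumerate}
\item If $\Phi$ or $\Psi$ is weakly strict, then they commute. If one of them is weakly strict up to arity $n$, then they commute up to arity $n$.
\item The morphism $\Psi$ commutes formally with every $\infty_\alpha$-morphism of coalgebras if and only if it is formally weakly strict.
\item The morphism $\Phi$ commutes formally with every $\infty_\alpha$-morphism of algebras if and only if it is formally weakly strict.
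\item If $(A,A')$ satisfies \textup{(F)}, then $\Psi$ commutes with every $\infty_\alpha$-morphism of coalgebras if and only if it is weakly strict.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{subsect:end}.

\begin{remark}
The word ``formally'' cannot be deleted from (3), even for reduced operads, and \textup{(F)} cannot be deleted from (4). See Appendix~\ref{appendix}. Our counterexample for (4) uses unary operations. We have not decided whether (4) holds without \textup{(F)} when $\C$ and $\P$ are reduced.
\end{remark}

For instance, let $\C=\k\,\id$ and $\alpha=0$. Then $\Psi$ is a chain map, $a_\Psi=\gamma_{A'}\P(\Psi)$ and $b_\Psi=\Psi\gamma_A$. So $\Psi$ commutes with every $\Phi$ exactly when $H_*(\Psi)$ is a morphism of $H_*(\P)$-algebras.

\subsection{One convolution algebra detects homotopy classes}

Homotopic $\infty_\alpha$-morphisms induce homotopic $\infty$-morphisms of convolution algebras \cite[Cor.~3.3]{rnw18}. The next theorem is a converse.

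\begin{theorem}\label{thm:faithful}
Let $\alpha:\C\to\P$ be any twisting morphism.
\begin{enumerate}
\item For every $\P$-algebra $A$ there is a $\C$-coalgebra $C$ with the following property. Two $\infty_\alpha$-morphisms $\Psi,\Psi':A\rightsquigarrow A'$ are formally homotopic if and only if the $\infty$-morphisms $\homa(C,A)\rightsquigarrow\homa(C,A')$ that they induce are.
\item For this $C$, and for every $A'$ such that $(A,A')$ satisfies \textup{(F)}, the morphism
\[
\homa_r(1,-):\homa(\bara A,A')\longrightarrow\homi(\bari\homa(C,A),\homa(C,A'))
\]
is injective on homotopy classes of Maurer--Cartan elements. After twisting by any Maurer--Cartan element, it is injective on homology.
\item For every $\C$-coalgebra $C$ there is a $\P$-algebra $A$ with the following property. Two $\infty_\alpha$-morphisms $\Phi,\Phi':C'\rightsquigarrow C$ are formally homotopic if and only if the $\infty$-morphisms $\homa(C,A)\rightsquigarrow\homa(C',A)$ that they induce are.
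\end{enumerate}
\end{theorem}

This is also proved in Section~\ref{subsect:end}.

\subsection{When all infinity-morphisms commute}

The following consequences need no finiteness condition.

\begin{corollary}\label{cor:algebra}
For a $\P$-algebra $A$, the following are equivalent.
\begin{enumerate}
\item Every $\infty_\alpha$-morphism with source $A$ commutes with every $\infty_\alpha$-morphism of coalgebras.
\item Every such pair commutes formally.
\item The counit $\epsilon_A:\cobara\bara A\to A$ is a quasi-isomorphism.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (1) implies (2). Assume (2), and let $U=\cobara\bara A$ and $\Psi=\eta_{\bara A}:A\rightsquigarrow U$. The linear part $s:A\to U$ of $\Psi$ is a section of $\epsilon_A$. The complex $U$ is a subcoalgebra of $N(A)=\bara U$ with trivial coproduct, on which $a_\Psi$ is $\id_U$ and $b_\Psi$ is $s\epsilon_A$. By Theorem~\ref{thm:main}(2), these maps are chain homotopic on $U\cap N_{\le n}(A)$ for every $n$. So they agree on homology, which gives (3).

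Assume (3). Filter $\cobara\bara A=(\P\circ\C)(A)$ by the total coradical degree of the factors from $\C$. The parts of the differential involving $\alpha$ lower this degree, so the K\"unneth formula shows that $\cobara\bara$ preserves quasi-isomorphisms. Hence $\cobara\bara(\epsilon_A)$ is a quasi-isomorphism, and so is its section $\cobara(\eta_{\bara A})$. Precomposition with $\eta_{\bara A}$ is therefore bijective on homotopy classes. For any $\Psi$ with source $A$ we have
\begin{equation}\label{eq:eta}
a_\Psi\,\eta_{\bara A}=p\Psi=b_\Psi\,\eta_{\bara A}.
\end{equation}
So $\Psi$ is weakly strict, and Theorem~\ref{thm:main}(1) gives (1).
\end{proof}

Let $\P\circ_\alpha\C\circ_\alpha\P$ be the two-sided Koszul complex. It is the right $\P$-module with $(\P\circ_\alpha\C\circ_\alpha\P)\circ_\P A=\cobara\bara A$, and the counit comes from its augmentation to $\P$.

\begin{corollary}\label{cor:all}
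All pairs $(\Phi,\Psi)$ commute if and only if $\P\circ_\alpha\C\circ_\alpha\P\to\P$ is a quasi-isomorphism.

If $\C$ and $\P$ are reduced, all pairs commute up to arity $n$ if and only if $(\P\circ_\alpha\C)(k)$ is acyclic for $2\le k\le n$. In particular, in this case all pairs commute if and only if $\alpha$ is Koszul.
\end{corollary}

\begin{proof}
If all pairs commute, apply Corollary~\ref{cor:algebra} to the free algebra $\P(\k^k)$ and take the multilinear part. This shows that the augmentation is a quasi-isomorphism in arity $k$. Conversely, the filtration by total coradical degree has free right modules as its quotients, so the two-sided complex is a cofibrant right module. A quasi-isomorphism from it to $\P$ is thus a homotopy equivalence of right modules. The dg functor $-\circ_\P A$ preserves homotopy equivalences, so Corollary~\ref{cor:algebra} applies to every $A$.

Now let $\C$ and $\P$ be reduced, and assume the acyclicity condition. Consider the associated graded of $\eta_{\bara A}:\bara A\to N(A)$ for the arity. It is the same map for the complex $A$ with zero operations, and it has left inverse $\bara(\epsilon_A)$. For this trivial algebra, $\epsilon_A$ is the projection $(\P\circ_\alpha\C)(A)\to A$, a quasi-isomorphism in arities at most $n$. Filtering by the arity of the outer factor $\C$, we see that the same holds for $\bara(\epsilon_A)$. Thus, for any algebra $A$, the map
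\[
\eta_{\bara A}^*:\homa(N_{\le n}(A),A')\longrightarrow\homa((\bara A)_{\le n},A')
\]
is a filtered quasi-isomorphism. By the Dolgushev--Rogers theorem, Lemma~\ref{lem:gauge} and \eqref{eq:eta}, every $\Psi$ is weakly strict up to arity $n$. Theorem~\ref{thm:main}(1) applies.

Conversely, assume that all pairs commute up to arity $n$. Give a vector space $V$ the zero operations. Then $U=\cobara\bara V$ is the direct sum of the complexes $U_k=(\P\circ_\alpha\C)(k)\otimes_{\S_k}V^{\otimes k}$. Take $\Psi=\eta_{\bara V}$, $\Phi=\epsilon_U$, $\m=t\k[t]/(t^{n+1})$ and $\tau=p_V\otimes t\in\Tw(\bara V,V\otimes\m)$. On $U_k\subset\bara U$ with $k\ge2$, the two sides of \eqref{eq:assoc} are the chain maps $x\mapsto x\otimes t^k$ and $0$. So $U_k$ is acyclic for $2\le k\le n$ and for every $V$.

Finally, $\alpha$ is Koszul when $\P\circ_\alpha\C$ is acyclic in all arities $k\ge2$, and then all counits are quasi-isomorphisms \cite[Sect.~6.6 and Thm.~11.3.3]{lv12}.
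\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:faithful}}\label{sect:proofs}

We first construct approximate idempotents. We then show that they detect homotopies, and deduce the two theorems.

\subsection{Pseudo-idempotents in nilpotent algebras}

\begin{definition}
A \emph{pseudo-idempotent of degree $n$} in a commutative algebra $\m$ with product $\mu$ is a sequence of symmetric tensors $F_k\in\m^{\otimes k}$, $1\le k\le n$, such that $(\mu\otimes1^{\otimes(k-2)})F_k=F_{k-1}$ for $2\le k\le n$.
\end{definition}

An idempotent $e$ gives the example $F_k=e^{\otimes k}$. Positively graded algebras are of no use here. Indeed, let $n\ge3$ and let $\delta$ be a derivation. Applying $\delta$ to the last factor of $F_2$ or of $F_3$ and multiplying gives $\frac12\delta F_1=\frac13\delta F_1$. For the Euler derivation this forces $F_1=0$.

\begin{proposition}\label{prop:pseudo}
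For every $n\ge1$, some finite dimensional nilpotent commutative algebra has a pseudo-idempotent of degree $n$ with $F_1\ne0$.
\end{proposition}

\begin{proof}
We start from Gabber's example \cite[Thm.~2.2 and its proof]{ms20}. It is a local algebra $G=\k\oplus\n$ with $\n\ne0$ and $\Omega^1_{G/\k}=0$, which is an increasing union of finite dimensional local subalgebras. Since $\n/\n^2=\Omega^1_{G/\k}\otimes_G\k=0$, we have $\n^2\ne0$. By polarization, some $g\in\n$ has $g^2\ne0$.

It suffices to find a pseudo-idempotent $(E_k)$ of degree $n+1$ in $G$ with $E_2=g\otimes g$. Indeed, let $\chi:G\to\k$ be the augmentation and put
\[
F_k\coloneqq E_k-(1^{\otimes k}\otimes\chi)E_{k+1}.
\]
This is a pseudo-idempotent of degree $n$ with $F_1=g^2$. Since $\chi\otimes\chi=\chi\mu$, applying $\chi$ to any factor of $F_k$ gives zero, so $F_k\in\n^{\otimes k}$. These finitely many tensors are defined over the maximal ideal of a finite dimensional subalgebra.

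We find $(E_k)$ by obstruction theory in a tower of dg algebras over $G$. A tower of vector spaces $(V_i)$ is \emph{pro-zero} if for each $i$ some transition map $V_{i'}\to V_i$ vanishes. In an exact sequence of three towers, the middle one is pro-zero if the outer ones are. A complex is \emph{connective} if its homology vanishes in negative degrees. All fibres below are homotopy fibres, and $\LL$ denotes the cotangent complex, over $\k$ unless indicated.

\smallskip
\emph{Step 1. There is a tower $\cdots\to K_1\to K_0\to G$ of non-negatively graded commutative dg algebras in which each map $\LL_{K_{i+1}}\to\LL_{K_i}$ is null-homotopic.}

Write $G=Q_0/J_0$ with $Q_0$ a polynomial algebra. Since $\Omega^1_G=0$, the map $d:J_0\to\Omega^1_{Q_0}\otimes_{Q_0}G$ is onto. For each variable $x$, choose $r_x\in J_0$ with $dr_x=dx$ in this module. The endomorphism $x\mapsto x-r_x$ of $Q_0$ lies over $G$ and induces zero on $\Omega^1_{Q_0}\otimes_{Q_0}G$. Let $Q$ be the colimit of its iterates, and let $J$ be the kernel of the surjection $Q\to G$. Then $\LL_Q\simeq\Omega^1_Q$ is a flat $Q$-module, and $\Omega^1_Q=J\Omega^1_Q$.

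Let $K_i=Q[\xi_r:r\in J]$ be the Koszul complex in which $\xi_r$ has degree $1$ and boundary $r^{2^i}$. Define $K_{i+1}\to K_i$ by $\xi_r\mapsto r^{2^i}\xi_r$. By polarization, $H_0(K_i)=Q/J^{2^i}$. In particular $K_0$ maps to $G$, and $J^{2^i}$ annihilates $H_*(K_i)$. By flatness, $\Omega^1_Q\otimes_QK_i$ is acyclic. Hence $\LL_{K_i}\simeq\LL_{K_i/Q}$, which is the free $K_i$-module on the cycles $d\xi_r$. The transition map sends $d\xi_r$ to the boundary $r^{2^i}d\xi_r$. It is therefore null-homotopic as a map of $K_{i+1}$-modules.

\smallskip
\emph{Step 2. For a finite graph $\Gamma$, the fibre of $K_i\otimes\Gamma\to K_i\otimes\pi_0\Gamma$ has pro-zero homology in every degree.}

Here $K\otimes\Gamma$ is the derived tensoring of a commutative dg algebra with a space. It preserves homotopy colimits in $\Gamma$, and it is $K^{\otimes I}$ for a finite set $I$. The Hochschild--Kostant--Rosenberg theorem gives an equivalence $K\otimes S^1\simeq\Sym_K(\LL_K[1])$ of augmented $K$-algebras, natural in $K$ \cite{tv11}. Each component of $\Gamma$ is homotopy equivalent to a wedge of circles. So $K\otimes\Gamma$ is naturally a tensor product, over the components, of algebras $\Sym_K(\LL_K[1]^{\oplus b})$. The fibre is the sum of the terms of positive degree in $\LL_K$. By Step 1, the transition maps are null on these terms.

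\smallskip
\emph{Step 3.} For $k\ge2$, let $Z_k(K)$ be the fibre of $K^{\otimes k}\to\holim_\pi K^{\otimes\pi}$. Here $\pi$ ranges over the non-discrete partitions of $\{1,\dots,k\}$, and the maps multiply factors when blocks are merged. \emph{We claim that $H_q(Z_k(K_i))$ is pro-zero for $q<0$.}

For a set $E$ of edges of the complete graph on $\{1,\dots,k\}$, let $\Gamma_E$ be the graph with these $k$ vertices and these edges. Consider the map of cubes
\[
K\otimes\Gamma_E\longrightarrow K\otimes\pi_0\Gamma_E.
\]
For each non-discrete $\pi$, the non-empty sets $E$ such that $\pi_0\Gamma_E$ refines $\pi$ have a greatest element. By cofinality, the total fibre of the second cube is $Z_k(K)$.

The first cube is the derived tensor product over $K^{\otimes k}$, indexed by the edges $e$, of the maps $K^{\otimes k}\to K\otimes\Gamma_{\{e\}}\simeq K^{\otimes(k-1)}$. These maps are surjective, so their fibres are connective. The total fibre of the first cube is the derived tensor product of these fibres, hence is connective.

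The fibre of the map between the two total fibres is a finite iterated extension of shifts of the fibres in Step 2. Its homology is therefore pro-zero in every degree. The long exact sequence proves the claim.

\smallskip
\emph{Step 4.} Put $T_k(K)=\holim_IK^{\otimes I}$, over the category of non-empty sets with at most $k$ elements and surjections. Since $G$ lies in degree $0$, the group $H_0(T_k(G))$ is the ordinary limit. This is the space of pseudo-idempotents of degree $k$ in $G$.

The right Kan extension from sets with fewer than $k$ elements takes the value $\holim_\pi K^{\otimes\pi}$ on $\{1,\dots,k\}$. No smaller set maps to $\{1,\dots,k\}$, so the fibre of $T_k(K)\to T_{k-1}(K)$ is $Z_k(K)^{h\S_k}$. Let $W(K)$ be the fibre of $T_{n+1}(K)\to T_2(K)$. Taking $\S_k$-invariants is exact in characteristic $0$, so Step 3 shows that $H_{-1}(W(K_i))$ is pro-zero.

Lift $g$ to $\tilde g\in Q$. The pair $(\tilde g^2,\tilde g\otimes\tilde g)$ is a class in $H_0(T_2(Q))$, and it gives compatible classes $c_i\in H_0(T_2(K_i))$. The obstructions to lifting them to $H_0(T_{n+1}(K_i))$ form a compatible family in the pro-zero tower $H_{-1}(W(K_i))$, so they vanish. The image in $H_0(T_{n+1}(G))$ of a lift of $c_0$ is the required $(E_k)$.
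\end{proof}

We use the proposition in the following homogeneous form.

\begin{lemma}\label{lem:u}
For every $n\ge1$ there are a finite dimensional nilpotent commutative algebra $\m_n$, a finite dimensional unital commutative algebra $S$, and elements $f\in S$ and $u\in S\otimes\m_n$ such that $u^2=fu$ and $f^nu\ne0$.
\end{lemma}

\begin{proof}
Let $\m_n$ have a pseudo-idempotent $(F_k)$ of degree $n+1$ with $F_1\ne0$, and let $D$ be its dual coalgebra. Let $S$ be the quotient of $\Sym(\k f\oplus D)$ by the polynomials of degree greater than $n+1$ and by the quadratic elements $\Delta d-fd$, for $d\in D$. The canonical element $u\in D\otimes\m_n\subset S\otimes\m_n$ satisfies $u^2=fu$.

Define a linear form $\theta$ on polynomials of degree $n+1$ by $\theta(f^{n+1})=0$ and
\[
\theta(f^{n+1-k}d_1\cdots d_k)=\langle d_1\otimes\cdots\otimes d_k,F_k\rangle\qquad(k\ge1).
\]
It is well defined because $F_k$ is symmetric. The equations $(\mu\otimes1^{\otimes(k-2)})F_k=F_{k-1}$ say that it vanishes on the multiples of $\Delta d-fd$. So it descends to the part of $S$ of degree $n+1$, and $(\theta\otimes1)(f^nu)=F_1\ne0$.
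\end{proof}

\subsection{Detecting homotopies with nilpotent coefficients}

Let $L=L^{(1)}\oplus\cdots\oplus L^{(n)}$ be an $\SLoo$-algebra whose underlying graded vector space has an additional weight grading. Assume that each bracket $\ell_q$, $q\ge1$, is a sum of maps $\ell_q^{(r)}$ raising the total weight by $r\ge0$. For a unital commutative algebra $R$ and $f\in R$, let $L[f]$ be $L\otimes R$ with the brackets $\sum_rf^r\ell_q^{(r)}$. For $x=\sum_kx_k$ with $x_k\in L^{(k)}$, put $x[f]=\sum_kx_k\otimes f^k$. Then $L[f]$ is a nilpotent $\SLoo$-algebra, and $x\mapsto x[f]$ is a strict morphism.

\begin{lemma}\label{lem:rescale}
If $f^n\ne0$, then $L\to L[f]$ is injective on gauge classes. For every Maurer--Cartan element $x$, it is injective on the homology of $L^x$.
\end{lemma}

\begin{proof}
Write $\partial^x=\sum_r\partial^{(r)}$, where $\partial^{(r)}$ raises the weight by $r$. Then $\partial^{x[f]}=\sum_rf^r\partial^{(r)}$. Suppose that $z\in L$ is not a boundary for $\partial^x$. Choose a linear form $\varphi$ with $\varphi\partial^x=0$ and $\varphi(z)=1$. Let $\tilde\varphi:L\otimes R\to R$ be the $R$-linear map equal to $f^{n-k}\varphi$ on $L^{(k)}$. On $L^{(k)}$ we have $\tilde\varphi\,\partial^{x[f]}=f^{n-k}\varphi\,\partial^x=0$, whereas $\tilde\varphi(z[f])=f^n\ne0$. So $z[f]$ is not a boundary. This proves the second claim.

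We prove the first claim by induction on $n$, the case $n=0$ being trivial. Let $x[f]$ and $y[f]$ be gauge equivalent. By induction, $x$ and $y$ are gauge equivalent modulo $L^{(n)}$. Lift the parameter of such a gauge to $L$ and move $x$ along the flow \eqref{eq:flow}. We may thus assume that $z=y-x$ lies in $L^{(n)}$.

Let $x(t)$ solve \eqref{eq:flow} in $L[f]$, with $x(0)=x[f]$ and $x(1)=y[f]$. The difference $\partial^{x(t)}\lambda-\partial^{x[f]}\lambda$ only involves weights strictly greater than the lowest weight in $x(t)-x[f]$. Hence, if $\partial^{x[f]}\lambda$ has weights at least $k$, then
\[
x(t)\equiv x[f]+t\,\partial^{x[f]}\lambda\quad\text{modulo weights greater than }k.
\]
Since $x(1)-x(0)=z[f]$ has weight $n$, the components of $\partial^{x[f]}\lambda$ of weight less than $n$ vanish successively, and $z[f]=\partial^{x[f]}\lambda$. By the first paragraph, $z=\partial^x\nu$ for some $\nu\in L$ of degree $1$. Brackets of arity at least $2$ involving $z$ vanish. So $x+tz$ solves \eqref{eq:flow} with parameter $\nu$, and it joins $x$ to $y$.
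\end{proof}

\begin{proposition}\label{prop:detect}
Let $\m=\m_n$ be as in Lemma~\ref{lem:u}, with dual coalgebra $D$.
\begin{enumerate}
\item If $x,y\in\Tw(X(A),A')$ satisfy $x\otimes\m\simeq y\otimes\m$, then they are homotopic up to arity $n$. If $z$ is a cycle for $\partial^x$ and $z\otimes\m$ is a boundary for $\partial^{x\otimes\m}$, then the restriction of $z$ to $X_{\le n}(A)$ is a boundary for $\partial^x$.
\item If $x,y\in\Tw(C',Y(C))$ satisfy $D\otimes x\simeq D\otimes y$, then they are homotopic up to arity $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R$ be the quotient of $S\otimes(\k\oplus\m)$ by the annihilator of $u$, and let $q:S\otimes\m\to R$ be the natural map. In $R$ we have $u=f$ and $f^n\ne0$.

(1) Let $L=\homa(X_{\le n}(A),A')$, with $L^{(k)}=\hom(X_k(A),A')$. The only parts of the brackets that raise the weight are the precompositions with $d^{(r)}$ for $r\ge1$. Replacing each letter $a$ by $a\otimes u$, and multiplying the coefficients in $S$, gives a linear map
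\[
\sigma:X(A)\longrightarrow X(A\otimes\m)\otimes S.
\]
It preserves the arity and commutes with the coproducts. Since $u^{r+1}=f^ru$, it satisfies $d^{(r)}\sigma=f^r\sigma d^{(r)}$. Therefore
\[
\rho:\homa(X_{\le n}(A\otimes\m),A'\otimes\m)\longrightarrow L[f],\qquad\rho(\xi)=(1_{A'}\otimes q)(\xi\otimes1_S)\sigma,
\]
is a strict morphism of nilpotent $\SLoo$-algebras. For every $x$, with components $x_k$ in arity $k$, we have
\[
\rho(x\otimes\m)=\sum_{k\le n}x_k\otimes q(u^k)=x[f].
\]
If $x\otimes\m\simeq y\otimes\m$, their restrictions to arity at most $n$ are gauge equivalent by Lemma~\ref{lem:gauge}. So are $x[f]$ and $y[f]$, and hence so are $x$ and $y$ in $L$, by Lemma~\ref{lem:rescale}. Likewise, if $z\otimes\m$ is a boundary, then so is $z[f]$, and hence so is $z$ in $L^x$.

(2) Let $L=\homa(C',Y(C)/Y_{>n}(C))$, with $L^{(k)}=\hom(C',Y_k(C))$. Replacing each letter $d\otimes c$ by $c\otimes\langle d,u\rangle$ gives a morphism of graded $\P$-algebras $\sigma:Y(D\otimes C)\to Y(C)\otimes S$. It satisfies $\sigma d^{(r)}=f^rd^{(r)}\sigma$, because
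\[
\langle\Delta^{r+1}d,u^{\otimes(r+1)}\rangle=\langle d,u^{r+1}\rangle=f^r\langle d,u\rangle.
\]
View a map on $D\otimes C'$ as a map on $C'$ with coefficients in $\m$, and compose it with $\sigma$ and $q$. This defines a strict morphism
\[
\homa\big(D\otimes C',Y(D\otimes C)/Y_{>n}(D\otimes C)\big)\longrightarrow L[f]
\]
that sends $D\otimes x$ to $x[f]$. We conclude as in (1).
\end{proof}

Condition (F) allows us to pass to the limit.

\begin{lemma}\label{lem:limit}
Let $(A,A')$ satisfy \textup{(F)}. Then formally homotopic elements of $\Tw(X(A),A')$ are homotopic. For $x\in\Tw(X(A),A')$, a cycle for $\partial^x$ that restricts to a boundary on every $X_{\le n}(A)$ is a boundary.
\end{lemma}

\begin{proof}
Since $X(A)$ has countable dimension, it is an increasing union of finite dimensional subcoalgebras $E_i$. Each $E_i$ has bounded arity, so $L_i=\homa(E_i,A')$ is nilpotent. The terms of $\partial^x$ involving $\alpha$ lower the coradical filtration of $E_i$. Hence $H_*(L_i^x)$ is finite dimensional in each degree, and the towers $H_q(L_i^x)$ are Mittag-Leffler. This gives the second claim.

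Surjections of nilpotent $\SLoo$-algebras induce Kan fibrations on $\MC_\bullet$ \cite[Prop.~4.7]{get09}. So
\[
\Tw(X(A),A'\otimes\Omega_\bullet)=\varprojlim_i\MC_\bullet(L_i)
\]
is the limit of a tower of fibrations. By Berglund's theorem \cite[Thm.~1.1]{ber15}, in our grading, there is a natural bijection $\pi_1(\MC_\bullet(L_i),x)\cong H_1(L_i^x)$. The tower of fundamental groups is therefore Mittag-Leffler, and its $\varprojlim^1$ is trivial. By the Milnor sequence \cite[IX.3.1]{bk72}, a point of the limit that is connected to $x$ at every stage is connected to $x$.
\end{proof}

\subsection{End of the proofs}\label{subsect:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Let $\tau\in\Tw(D\otimes C,A)$. Apply Proposition~\ref{prop:factor} to $\tau$, $\Psi$ and $D\otimes\Phi$. The two sides of \eqref{eq:assoc} are $a_\Psi w$ and $b_\Psi w$, for one morphism of coalgebras $w:D\otimes C'\to N(A)$. So a homotopy between $a_\Psi$ and $b_\Psi$ gives \eqref{eq:assoc}. The component of $w(d\otimes c')$ of arity $k$ applies $\tau$ once to each factor of $\Delta^kd$. If $D$ has length at most $n$, then $w$ lands in $N_{\le n}(A)$, and a homotopy up to arity $n$ suffices.

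Dually, apply Proposition~\ref{prop:factor} to $\tau\in\Tw(C,\hom(D,A))$, $\hom(D,\Psi)$ and $\Phi$. The two sides of \eqref{eq:assoc} are $va_\Phi$ and $vb_\Phi$, for one morphism of algebras $v:M(C)\to\hom(D,A')$. It vanishes on $M_{>n}(C)$ if $D$ has length at most $n$. This proves (1), and with it the ``if'' parts of (2), (3) and (4).

\smallskip
(2) Suppose that $\Psi$ commutes formally with every $\Phi$. Fix $n$, and let $\m=\m_n$ and $D=\m^\vee$. Take
\[
C=\bara(A\otimes\m),\qquad\tau=p_{A\otimes\m},\qquad\Phi=\epsilon_{\cobara C}.
\]
Since $D$ has finite length, \eqref{eq:assoc} holds for $\tau$. By Proposition~\ref{prop:factor}, it reads $a_{\Psi\otimes\m}\simeq b_{\Psi\otimes\m}$. Associativity of $\m$ gives $a_{\Psi\otimes\m}=a_\Psi\otimes\m$ and $b_{\Psi\otimes\m}=b_\Psi\otimes\m$. By Proposition~\ref{prop:detect}(1) with $X=N$, the morphism $\Psi$ is weakly strict up to arity $n$.

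\smallskip
(3) Suppose that $\Phi$ commutes formally with every $\Psi$. With the same $D$, take
\[
A=\cobara(D\otimes C),\qquad\tau=j_{D\otimes C},\qquad\Psi=\eta_{\bara A}.
\]
By Proposition~\ref{prop:factor}, \eqref{eq:assoc} reads $a_{D\otimes\Phi}\simeq b_{D\otimes\Phi}$, that is, $D\otimes a_\Phi\simeq D\otimes b_\Phi$. Now apply Proposition~\ref{prop:detect}(2) with $Y=M$.

\smallskip
(4) This follows from (2) and Lemma~\ref{lem:limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faithful}]
Write $\g=\homa(C,A)$. For any $C$ and $A$, the map $\ev^\sharp$ sends $(\bari\g)_{\le n}\otimes C$ into $(\bara A)_{\le n}$. Likewise, $\ev^\flat$ sends $(\cobara C)_{>n}$ to maps that vanish on $(\bari\g)_{\le n}$. This gives the ``only if'' parts of (1) and (3).

Let $D_n=\m_n^\vee$. Given $A$, put $C_n=\bara(A\otimes\m_n)$ and $C=\bigoplus_nC_n$. Let $\tau_n\in\Tw(C,A\otimes\m_n)$ be $p$ on $C_n$ and zero on the other summands. By \eqref{eq:three} it defines a morphism of coalgebras $D_n\to\bari\g$, whose image has bounded arity. Pulling back along it and restricting to $C_n$ gives a strict morphism
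\[
\homi(\bari\g,\homa(C,A'))\longrightarrow\homi(D_n,\homa(C_n,A'))\cong\homa(C_n,A'\otimes\m_n).
\]
Its composite with $\homa_r(1,-)$ is $x\mapsto x\otimes\m_n$. So Proposition~\ref{prop:detect}(1) with $X=\bara$ proves (1). Together with Lemma~\ref{lem:limit}, it also proves (2).

Given $C$, put $A=\prod_n\cobara(D_n\otimes C)$. Let $\tau_n\in\Tw(D_n\otimes C,A)$ be $j$ in the $n$th factor and zero in the others. The $n$th component of $\tau_n\cdot\Phi$ is $D_n\otimes\Phi$. So Proposition~\ref{prop:detect}(2) with $Y=\cobara$ proves (3).
\end{proof}

\appendix

\section{Three counterexamples}\label{appendix}

\subsection{Koszulness is not the right condition with unary operations}

Let $\C=\k\,\id\oplus\k c$ and $\P=\k[x,x^{-1}]$ be concentrated in arity $1$, with $c$ primitive of degree $1$ and $\alpha(c)=x$. The two-sided Koszul complex is multiplication by $x\otimes1-1\otimes x$ on $\P\otimes\P$, which resolves $\P$. By Corollary~\ref{cor:all}, all pairs commute. Yet $\alpha$ is not Koszul: the homology of $\P\circ_\alpha\C$ is $0$ instead of $\k$, and $\Omega\C=\k[x]\to\P$ is not a quasi-isomorphism.

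If we take $\P=\k[[x]]$ instead, then $\P\circ_\alpha\C$ resolves $\k$. But $\k[[x]]\otimes_{\k[x]}\k[[x]]\to\k[[x]]$ is not injective, so some pair fails to commute.

\subsection{A morphism of coalgebras that commutes with everything without being weakly strict}

Let $\P$ encode associative algebras with an additional binary operation $\nu$ subject to no relation. Let $\alpha$ be the Koszul morphism of the associative operad followed by the inclusion into $\P$. Both $\C$ and $\P$ are reduced. Let $A=A'=\k e$ with $e^2=e$, where $\nu(e,e)=0$ in $A$ and $\nu(e,e)=e$ in $A'$. Then $C\coloneqq\bara A=\bara A'$, so the identity is an $\infty_\alpha$-morphism $\Psi:A\rightsquigarrow A'$. Let $C'=\k c'$ have trivial coproduct, and put $\Phi(c')=\nu(e,e)\in\cobara C$.

The complex $C$ is acyclic, being the bar complex of a unital algebra. So $\homa(C,A'')$ is acyclic for every $A''$. Any two $\infty$-morphisms out of it with the same target are homotopic, by the Dolgushev--Rogers theorem for the arity filtration. Hence $\Phi$ commutes with every $\infty_\alpha$-morphism of algebras.

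On the other hand, $(\Psi\cdot p_A)\cdot\Phi$ sends $c'$ to $e$, while $\Psi\cdot(p_A\cdot\Phi)$ sends it to $0$. These maps are not homotopic, so $\Phi$ is not weakly strict, by Proposition~\ref{prop:factor}.

\subsection{Condition (F) cannot be dropped}

Let $\mathscr{Q}$ be the free operad on a unary operation $T$ and symmetric operations $\mu_n$ of arity $n\ge2$, all of degree $0$. It is the cobar construction of the cooperad $\C$ spanned by $\id$ and primitive elements $sT$ and $s\mu_n$. Let $\P$ encode $\mathscr{Q}$-algebras with an endomorphism $U$, and let $\alpha$ be the composite $\C\to\mathscr{Q}\to\P$.

Let $A$ be the free $\k[T]$-module on $e,e_2,e_3,\dots$, in degree $0$, with $U=0$. Put $\mu_n(e,\dots,e)=e-T^ne_n$, and let $\mu_n$ vanish on all other tuples of basis vectors $T^ie$ and $T^ie_k$. Let $A'=\k[T]$, placed in degree $1$, with $\mu_n=0$ and $U=\id$. Define $\Psi:\bara A\to A'$ by
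\[
s\mu_n\otimes e^{\otimes n}\longmapsto z_n\coloneqq1+T+\cdots+T^{n-1},
\]
and by zero on the other basis vectors. It is a twisting morphism because $\bara A$ lies in degrees $0$ and $1$.

Convolution algebras with target $A'$ are abelian. So $\Psi\simeq0$ if and only if some $\k[T]$-linear map $h:A\to A'$ satisfies $h(e)-T^nh(e_n)=z_n$ for all $n$. Finitely many of these equations can always be solved, but no polynomial $h(e)$ solves all of them. Thus $\Psi$ is formally homotopic to $0$ without being homotopic to $0$.

For any $C$, the $\infty$-morphism $\homa(1,\Psi)$ is a chain map $\bari\homa(C,A)\to\homa(C,A')$. It is null-homotopic in every bounded arity, so it vanishes on homology and is null-homotopic. Hence Theorem~\ref{thm:faithful}(2) fails without (F). It also follows that both composites \eqref{eq:composites} are null-homotopic for every $\Phi$, so $\Psi$ commutes with every $\Phi$.

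Finally, take $C'=C=\bara A$, and let $\Phi$ be the endomorphism $U$ of the $\P$-algebra $\cobara C$. Then $(\Psi\cdot p_A)\cdot\Phi=\Psi$ and $\Psi\cdot(p_A\cdot\Phi)=0$. By Proposition~\ref{prop:factor}, $\Psi$ is not weakly strict. Hence Theorem~\ref{thm:main}(4) also fails without (F).

\end{document}
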